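\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ee}{\varepsilon}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Block sequences in Schreier spaces]{A short proof of the classification of block sequences in Schreier spaces and their duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Causey and Pelczar-Barwacz showed that every normalized block sequence in a Schreier space $X_\xi$, $\xi<\omega_1$, or in its dual, has a complemented subsequence equivalent to a subsequence of the basis of some $X_\varrho$, respectively $X_\varrho^*$. They also determined the orders $\varrho$ that occur. We give a short, self-contained proof of these results. It uses neither the repeated averages hierarchy nor the modified Schreier families, and it treats all block sequences of functionals by one inequality.
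\end{abstract}

\maketitle

\section{Introduction}

Schreier \cite{Schr} used the sets $E\subset\nn$ with $|E|\leqslant\min E$ to construct a weakly null sequence with no Ces\`aro summable subsequence. Alspach and Argyros \cite{AA} iterated his definition transfinitely. This gives the Schreier families $\cS_\xi$ and the Schreier spaces $X_\xi$, $\xi<\omega_1$. We write $(e^\xi_j)$ for the unit vector basis of $X_\xi$ and $(f^\xi_j)$ for its coordinate functionals.

For finite $\xi$, block sequences in $X_\xi$ were classified, up to subsequences, by Gasparis and Leung \cite[Prop.~4.3]{GL}. The case of $X_1^*$ is also older; see \cite[Prop.~11]{GG} and the references in \cite{CP}. The general problem was solved by Causey and Pelczar-Barwacz \cite{CP}, in the following terms.

For $\iota\leqslant\xi$, let $\xi-\iota$ be the ordinal $\varrho$ with $\iota+\varrho=\xi$, and put $R(\xi)=\{\xi-\iota:\iota\leqslant\xi\}$. We call normalized block sequences $(x_i)\subset X_\xi$ and $(x_i^*)\subset X_\xi^*$ \emph{matched} if
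\begin{enumerate}[$(i)$]
\item $x_i^*(x_j)=0$ whenever $i\neq j$,
\item $\operatorname{Re}x_i^*(x_i)=|x_i^*|(|x_i|)$ for every $i$,
\item $\inf_i\operatorname{Re}x_i^*(x_i)>0$.
\end{enumerate}
They form a \emph{$\varrho$-Schreier pair} if moreover there is an infinite $J\subset\nn$ such that
\begin{enumerate}[$(i)$]
\setcounter{enumi}{3}
\item $(x_i)$ is equivalent to $(e_j^\varrho)_{j\in J}$,
\item $(x_i^*)$ is equivalent to $(f_j^\varrho)_{j\in J}$,
\item the operators $x\mapsto\sum_{i=1}^nx_i^*(x)x_i$, $n\in\nn$, are uniformly bounded on $X_\xi$.
\end{enumerate}
The main results of \cite{CP} are the next two theorems. Scalars may be real or complex.

\begin{theorem}\label{main1}
Let $\xi<\omega_1$. Every normalized block sequence in $X_\xi$ has a subsequence which is the first member of a $\varrho$-Schreier pair for some $\varrho\in R(\xi)$. Every normalized block sequence in $X_\xi^*$ has a subsequence which is the second member of a $\varrho$-Schreier pair for some $\varrho\in R(\xi)$.
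\end{theorem}

\begin{theorem}\label{main2}
For $\xi,\varrho<\omega_1$ the following conditions are equivalent.
\begin{enumerate}
\item $\varrho\in R(\xi)$.
\item Some normalized block sequence in $X_\xi$ is equivalent to a subsequence of $(e_j^\varrho)$.
\item Some normalized block sequence in $X_\xi^*$ is equivalent to a subsequence of $(f_j^\varrho)$.
\item $X_\xi\times X_\xi^*$ contains a $\varrho$-Schreier pair $((x_i),(x_i^*))$.
\end{enumerate}
When they hold, one can take in $(4)$ each $x_i$ to be a convex combination of vectors $e_j^\xi$ and each $x_i^*$ to be a finite sum of functionals $f_j^\xi$.
\end{theorem}

The proof in \cite{CP}, the only one we know of, has three substantial ingredients. They are the equality of the Schreier families with their modified versions, a uniform estimate for sums of repeated averages, and a division of sequences of functionals into flat and approachable ones according to the size of their coefficients. The last two disappear from the proof below, and the first is replaced by a short counting argument.

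The main change concerns the dual space. Given $(x_i^*)$, we do not examine its coefficients. We choose instead, among the sequences matched with its subsequences, one that makes $\varrho$ least. Minimality forces, for every $\ee>0$, an inequality
\[
|x_i^*(x)|\leqslant\ee\|x\|_\xi+n\|x\|_\beta\qquad(i\geqslant n)
\]
with $\beta+\varrho\leqslant\xi$, much as in the usual proof of Ehrling's lemma. A greedy decomposition of $x$ turns these inequalities into the required upper estimate for $(x_i^*)$. One criterion then produces all the pairs in both theorems.

Several ideas come from earlier work. From \cite{CP} we keep the plan of obtaining a pair from two upper estimates, the gliding hump in Proposition~\ref{vectors}, and the choice of $\varrho$ for sequences of vectors, which goes back to \cite{GL}. Lemma~\ref{composition} is a variant of \cite[Prop.~2.4]{CP}; see also \cite{OTW}. Greedy removal of Schreier sets appears in \cite[Prop.~5.1]{CP}, and summation over scales in \cite[Lemma~5.6]{CP}. Lemma~\ref{unions} is a weak form of a theorem proved for finite orders in \cite{ADKM} and for all orders in \cite{CS,CP}; compare \cite[Lemma~3.2(5)]{GL}. The doubling of minima on which our proof of it rests is also used in \cite[Lemma~4.2]{CP}. Lemma~\ref{averages} is classical \cite{AA,AMT}. None of these results is assumed here.

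Section~2 contains the combinatorics. Sections~3 and~4 give the upper estimates for vectors and for functionals, and Section~5 proves the two theorems.

\section{Schreier families}

In this section we recall the Schreier families and prove the three lemmas about them that we need.

We write $E<F$ if $\max E<\min F$, and $n\leqslant E$ if $n\leqslant\min E$, where $\min\varnothing=\infty$. For a family $\mathcal F$ of finite sets, $\cA_n[\mathcal F]$ consists of the unions of at most $n$ \emph{successive} members of $\mathcal F$, and $\cU_n[\mathcal F]$ of the unions of at most $n$ \emph{arbitrary} members. To \emph{cut} $E$ at points $c_1<\dots<c_d$, where $c_1\leqslant E$, is to partition it into the sets $E\cap[c_s,c_{s+1})$, with $c_{d+1}=\infty$.

We use the same families as \cite{CP}. Each contains $\varnothing$, and $\cS_0$ consists of the sets with at most one element. A nonempty set $E$ is in $\cS_{\xi+1}$ if $E\in\cA_{\min E}[\cS_\xi]$. For a limit ordinal $\xi$, a sequence $\xi_n\uparrow\xi$ with $\cS_{\xi_n+1}\subset\cS_{\xi_{n+1}}$ is fixed, and $E\in\cS_\xi$ if $E\in\cS_{\xi_{\min E}+1}$. By a routine induction, $\cS_\xi$ contains the singletons and is closed under subsets and spreads. (A \emph{spread} of $\{a_1<\dots<a_d\}$ is a set $\{b_1<\dots<b_d\}$ with $a_s\leqslant b_s$ for all $s$.)

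As in \cite{CS}, we treat successor and limit ordinals together. Put $\xi[n]=\zeta$ if $\xi=\zeta+1$, and $\xi[n]=\xi_n$ if $\xi$ is a limit ordinal. Then $\xi[n]<\xi$, every $\beta<\xi$ satisfies $\beta\leqslant\xi[n]$ for all large $n$, and the families $\cS_{\xi[n]}$ increase with $n$. Hence, for $\xi\geqslant1$,
\begin{align}
E\in\cS_\xi\ \text{ and }\ \min E\leqslant n\quad&\Longrightarrow\quad E\in\cA_n[\cS_{\xi[n]}],\label{down}\\
E\in\cA_n[\cS_{\xi[n]}]\ \text{ and }\ n\leqslant E\quad&\Longrightarrow\quad E\in\cS_\xi.\label{up}
\end{align}

\begin{lemma}\label{unions}
If $r,k\in\nn$ and $r^2k<2^k$, then $\cU_r[\cS_\xi]\subset\cA_{rk}[\cS_\xi]$ for every $\xi<\omega_1$.
\end{lemma}

\begin{proof}
We use induction on $\xi$, the case $\xi=0$ being clear. Let $\xi\geqslant1$ and let $E$ be the union of at most $r$ nonempty sets $A_l\in\cS_\xi$. Cut $E$ at the points $\min A_l$. There are at most $r$ pieces, so it suffices to show that each piece $P$ is in $\cA_k[\cS_\xi]$.

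Put $n=\min P$. Each $A_l$ that meets $P$ has $\min A_l\leqslant n$, so by \eqref{down} it is a union of at most $n$ successive members of $\cS_{\xi[n]}$. Cut $P$ at the minima of all these members. This gives at most $rn$ parts, each in $\cU_r[\cS_{\xi[n]}]$. By the inductive hypothesis, $P$ is a union of at most $rn\cdot rk\leqslant(2^k-1)n$ successive nonempty members of $\cS_{\xi[n]}$.

Group together the first $n$ of these, then the next $2n$, then the next $4n$, and so on. At most $k$ groups are needed. For $s=0,1,\dots$, the group of at most $2^sn$ sets is preceded by at least $(2^s-1)n$ elements of $P$, so its minimum is at least $2^sn$. By \eqref{up}, its union is in $\cS_\xi$.
\end{proof}

\begin{lemma}\label{absorb}
For $\beta<\xi<\omega_1$ and $r\in\nn$ there is $m=m(\beta,\xi,r)$ such that $m\leqslant E\in\cU_r[\cS_\beta]$ implies $E\in\cS_\xi$.
\end{lemma}

\begin{proof}
We use induction on $\xi$. By Lemma~\ref{unions}, we can choose $n$ with $\cU_r[\cS_\beta]\subset\cA_n[\cS_\beta]$ and $\beta\leqslant\xi[n]$. There is $m\geqslant n$ such that $m\leqslant G\in\cS_\beta$ implies $G\in\cS_{\xi[n]}$. This is trivial if $\beta=\xi[n]$ and is the inductive hypothesis otherwise. Now apply \eqref{up}.
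\end{proof}

In particular, if $\beta\leqslant\xi$, then every member of $\cS_\beta$ with large enough minimum is in $\cS_\xi$.

\begin{lemma}\label{composition}
Let $\xi<\omega_1$.
\begin{enumerate}[(i)]
\item Let $\varrho\geqslant1$, $\beta+\varrho\leqslant\xi$ and $r\in\nn$. There is $\phi:\nn\to\nn$ such that $\bigcup_{i\in F}G_i\in\cS_\xi$ whenever $F\in\cS_\varrho$ and $\phi(i)\leqslant G_i\in\cU_r[\cS_\beta]$ for all $i\in F$.
\item Let $\xi=\iota+\varrho$. There is a strictly increasing $\psi:\nn\to\nn$ such that every nonempty $E\in\cS_\xi$ is a union of nonempty sets $E_1<\dots<E_d$ in $\cS_\iota$ with $\{\psi(\min E_l):l\leqslant d\}\in\cS_\varrho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts are proved by induction on $\varrho$, for all $\xi$ at once.

$(i)$ For each $n$ there is a function $\phi_n$ such that $\bigcup_{i\in F}G_i\in\cU_r[\cS_{\beta+\varrho[n]}]$ whenever $F\in\cS_{\varrho[n]}$ and $\phi_n(i)\leqslant G_i\in\cU_r[\cS_\beta]$ for $i\in F$. This is trivial if $\varrho[n]=0$ and follows from the inductive hypothesis otherwise. Since $\beta+\varrho[n]<\xi$, we can choose $\phi$ with
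\[
\phi(i)\geqslant\max\{\phi_n(i),\,m(\beta+\varrho[n],\xi,nr)\}\qquad(n\leqslant i).
\]
Let $F$ and $G_i$ be as in the statement, and put $n=\min F$. By \eqref{down}, $F\in\cA_n[\cS_{\varrho[n]}]$, so $\bigcup_{i\in F}G_i\in\cU_{nr}[\cS_{\beta+\varrho[n]}]$. Lemma~\ref{absorb} puts this set in $\cS_\xi$.

$(ii)$ If $\varrho=0$, take $\psi(t)=t$ and $d=1$. Let $\varrho\geqslant1$. For each $n$ choose $\sigma_n<\varrho$ with $\xi[n]\leqslant\iota+\sigma_n$, and let $\psi_n$ be the function given by the inductive hypothesis for $\iota+\sigma_n$. Choose $p_n$ such that $p_n\leqslant G\in\cS_{\xi[n]}$ implies $G\in\cS_{\iota+\sigma_n}$. Take a strictly increasing $\psi$ with
\[
\psi(t)\geqslant\max\{\psi_n(t),\,m(\sigma_n,\varrho,p_n+n)\}\qquad(n\leqslant t).
\]
Let $E\in\cS_\xi$ and $n=\min E$. Using \eqref{down}, and taking the elements below $p_n$ as singletons, write $E$ as a union of at most $p_n+n$ successive members of $\cS_{\iota+\sigma_n}$. Split each of them by the inductive hypothesis, and let $E_1<\dots<E_d$ be all the resulting sets. As $\cS_{\sigma_n}$ is closed under spreads, $\{\psi(\min E_l):l\leqslant d\}\in\cU_{p_n+n}[\cS_{\sigma_n}]$. Lemma~\ref{absorb} puts this set in $\cS_\varrho$.
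\end{proof}

\section{Schreier spaces and $\iota$-null sequences}

In this section we prove the upper estimate for vectors. As a consequence we obtain the convex combinations needed for Theorem~\ref{main2}.

For $x\in c_{00}$ and $E\subset\nn$, let $Ex$ be the restriction of $x$ to $E$. The space $X_\xi$ is the completion of $c_{00}$ under the norm
\[
\|x\|_\xi=\max_{E\in\cS_\xi}\|Ex\|_{\ell_1}.
\]
Its basis is normalized and $1$-unconditional. We drop the superscripts from $e_j^\xi$ and $f_j^\xi$ when the norm is clear. If $\varnothing\neq E\in\cS_\xi$ and $|\theta_j|=1$, then $\sum_{j\in E}\theta_jf_j$ has norm one in $X_\xi^*$.

\begin{definition}
A block sequence $(x_i)\subset c_{00}$ is \emph{$\iota$-null} if $\lim_i\|x_i\|_\beta=0$ for every $\beta<\iota$. Every block sequence is $0$-null.
\end{definition}

\begin{rem}\label{nulltest}
Let $\iota\geqslant1$ and let $N\subset\nn$ be infinite. A block sequence $(x_n)_{n\in N}$ with $\|x_n\|_{\iota[n]}\to0$ is $\iota$-null. Indeed, if $\beta\leqslant\iota[k]$, then Lemma~\ref{absorb} gives $\|x_n\|_\beta\leqslant\|x_n\|_{\iota[k]}\leqslant\|x_n\|_{\iota[n]}$ for all large $n$.
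\end{rem}

\begin{proposition}\label{vectors}
Let $\xi=\iota+\varrho$ and let $(x_i)$ be an $\iota$-null normalized block sequence in $X_\xi$. There is an infinite $M\subset\nn$ such that
\[
\Bigl\|\sum_{i\in M}a_ix_i\Bigr\|_\xi\leqslant3\Bigl\|\sum_{i\in M}a_ie_i\Bigr\|_\varrho\qquad\text{for all }(a_i)\in c_{00}.
\]
\end{proposition}

\begin{proof}
Take $\psi$ from Lemma~\ref{composition}$(ii)$. We choose $M=\{m_1<m_2<\dots\}$ recursively, writing $q_0=0$ and $q_s=\max\supp x_{m_s}$. For $s\geqslant2$ we require that $m_s\geqslant\psi(q_{s-1})$ and that
\begin{equation}\label{hump}
\|Gx_{m_s}\|_{\ell_1}\leqslant2^{-s}\qquad\text{whenever }G\in\cS_\iota\text{ and }\min G\leqslant q_{s-1}.
\end{equation}
Every large enough $m_s$ will do. Indeed, the left side of \eqref{hump} is zero if $\iota=0$, and otherwise \eqref{down} bounds it by $q\|x_{m_s}\|_{\iota[q]}$, where $q=q_{s-1}$.

Let $\varnothing\neq E\in\cS_\xi$ and split it into $E_1<\dots<E_d$ as in Lemma~\ref{composition}$(ii)$. Let $H=\{s_1<\dots<s_h\}$ be the set of those $s$ for which $(q_{s-1},q_s]$ contains one of the points $\min E_l$, and let $t_u$ be such a point for $s=s_u$.

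If $s\notin H$, then at most one $E_l$ meets $(q_{s-1},q_s]$, and it has $\min E_l\leqslant q_{s-1}$. So $\|Ex_{m_s}\|_{\ell_1}\leqslant2^{-s}$ by \eqref{hump}. For $s\in H$ we use $\|Ex_{m_s}\|_{\ell_1}\leqslant1$. Since $m_{s_{u+1}}\geqslant\psi(q_{s_u})\geqslant\psi(t_u)$, the set $F=\{m_{s_2},\dots,m_{s_h}\}$ is a spread of $\{\psi(t_1),\dots,\psi(t_{h-1})\}$. Thus $F\in\cS_\varrho$, and
\[
\Bigl\|E\sum_{i\in M}a_ix_i\Bigr\|_{\ell_1}\leqslant|a_{m_{s_1}}|+\sum_{i\in F}|a_i|+\sum_{s}2^{-s}|a_{m_s}|\leqslant3\Bigl\|\sum_{i\in M}a_ie_i\Bigr\|_\varrho.\qedhere
\]
\end{proof}

\begin{lemma}\label{averages}
Let $\iota<\omega_1$ and $j_1<j_2<\dots$. There are sets $F_1<F_2<\dots$ in $\cS_\iota$ and convex combinations $z_n$ of $(e_{j_i})_{i\in F_n}$ such that $(z_n)$ is $\iota$-null.
\end{lemma}

\begin{proof}
We use induction on $\iota$. For $\iota=0$ take $z_n=e_{j_n}$. Let $\iota\geqslant1$ and suppose that $F_1,\dots,F_{n-1}$ have been chosen. Let $(y_l)$ and $(G_l)$ be the vectors and sets given by the inductive hypothesis for $\iota[n]$. Since $\supp y_l$ lies in a spread of $G_l$, we have $\|y_l\|_{\iota[n]}=1$. Apply Proposition~\ref{vectors} in $X_{\iota[n]}$ with $\varrho=0$. It gives an infinite $M$ such that the average of any $n$ distinct vectors $y_l$, $l\in M$, has $\iota[n]$-norm at most $3/n$. Let $z_n$ be such an average, with the corresponding sets $G_l$ lying beyond $n$ and beyond $F_{n-1}$, and let $F_n$ be the union of these sets. Then $F_n\in\cS_\iota$ by \eqref{up}, and $(z_n)$ is $\iota$-null by Remark~\ref{nulltest}.
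\end{proof}

\begin{corollary}\label{distinct}
If $\gamma\neq\varrho$, then no subsequence of $(e_j^\gamma)$ is equivalent to a subsequence of $(e_j^\varrho)$, and no subsequence of $(f_j^\gamma)$ is equivalent to a subsequence of $(f_j^\varrho)$.
\end{corollary}

\begin{proof}
Let $\gamma<\varrho$ and consider subsequences $(e_{j_i}^\gamma)$ and $(e_{k_i}^\varrho)$. Lemma~\ref{averages} with $\iota=\varrho$ gives convex combinations of $(e_{j_i})_{i\in F_n}$, $F_n\in\cS_\varrho$, whose $\gamma$-norms tend to zero. The same combinations of $(e_{k_i})_{i\in F_n}$ have $\varrho$-norm one. The second assertion follows by duality, since the bases are $1$-unconditional.
\end{proof}

\section{Tame sequences of functionals}

In this section we prove the upper estimate for functionals. The order $\xi<\omega_1$ is fixed.

\begin{definition}
Let $\varrho\leqslant\xi$. A normalized block sequence $(x_i^*)\subset X_\xi^*$ is \emph{$\varrho$-tame} if for every $\ee>0$ there are $n\in\nn$ and an ordinal $\beta$ with $\beta+\varrho\leqslant\xi$ such that
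\begin{equation}\label{tame}
|x_i^*(x)|\leqslant\ee\|x\|_\xi+n\|x\|_\beta\qquad\text{for all }i\geqslant n\text{ and }x\in c_{00}.
\end{equation}
\end{definition}

Tameness passes to subsequences. Every normalized block sequence is $0$-tame, as one sees by taking $\beta=\xi$.

\begin{proposition}\label{functionals}
Every $\varrho$-tame sequence has a subsequence $(x_i^*)$ such that
\[
\sum_{i\in F}|x_i^*(x)|\leqslant4\|x\|_\xi\qquad\text{for all }F\in\cS_\varrho\text{ and }x\in c_{00}.
\]
\end{proposition}

\begin{proof}
We may assume that $\varrho\geqslant1$. For $k\in\nn$, let $n_k$ and $\beta_k$ correspond to $\ee=2^{-k}$ in \eqref{tame}. Put $r_k=2^kn_k$, and let $\phi_k$ be given by Lemma~\ref{composition}$(i)$ for $\beta_k$ and $r_k$. Choose the subsequence so that, for all $k\leqslant i$, we have $\phi_k(i)\leqslant\supp x_i^*$ and
\begin{equation}\label{scale}
|x_i^*(y)|\leqslant2^{-k}\bigl(\|y\|_\xi+r_k\|y\|_{\beta_k}\bigr)\qquad(y\in c_{00}).
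\end{equation}

Fix $x\in c_{00}$ with $\|x\|_\xi\leqslant1$, and fix $i$. Let $u_0$ be the restriction of $x$ to $\supp x_i^*$. For $k=1,\dots,i$, obtain $u_k$ from $u_{k-1}$ by performing the following step $r_k$ times: among the $\cS_{\beta_k}$-subsets of the support of the current vector, choose one of greatest $\ell_1$-mass, and replace the coordinates in it by zero. Put
\[
v_k=u_{k-1}-u_k,\qquad G_{i,k}=\supp v_k\in\cU_{r_k}[\cS_{\beta_k}],\qquad \mu_{i,k}=\|v_k\|_{\ell_1}=\|G_{i,k}x\|_{\ell_1}.
\]
Each of the $r_k$ steps removes mass at least $\|u_k\|_{\beta_k}$, so $r_k\|u_k\|_{\beta_k}\leqslant\mu_{i,k}$. As $v_{k+1}$ is a restriction of $u_k$, \eqref{scale} gives
\[
|x_i^*(v_{k+1})|\leqslant2^{-k}(\mu_{i,k+1}+\mu_{i,k})\quad(1\leqslant k<i),\qquad|x_i^*(u_i)|\leqslant2^{-i}(1+\mu_{i,i}).
\]
Also $|x_i^*(v_1)|\leqslant\mu_{i,1}$. Since $u_0=v_1+\dots+v_i+u_i$, adding these estimates yields
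\[
|x_i^*(x)|\leqslant2^{-i}+3\sum_{k=1}^i2^{-k}\mu_{i,k}.
\]

Now let $F\in\cS_\varrho$. For fixed $k$, the sets $G_{i,k}$ with $k\leqslant i\in F$ are disjoint and satisfy $\phi_k(i)\leqslant G_{i,k}$. Their union is therefore in $\cS_\xi$, and so $\sum_{k\leqslant i\in F}\mu_{i,k}\leqslant1$. Hence
\[
\sum_{i\in F}|x_i^*(x)|\leqslant\sum_{i=1}^\infty2^{-i}+3\sum_{k=1}^\infty2^{-k}=4.\qedhere
\]
\end{proof}

\section{Equivalence of block sequences}

In this section we combine the two upper estimates into a criterion for Schreier pairs, and then apply it three times.

\begin{proposition}\label{criterion}
Let $\xi=\iota+\varrho$ and let $(x_i)\subset X_\xi$ and $(x_i^*)\subset X_\xi^*$ be matched. If $(x_i)$ is $\iota$-null and $(x_i^*)$ is $\varrho$-tame, then $((x_i)_{i\in I},(x_i^*)_{i\in I})$ is a $\varrho$-Schreier pair for some infinite $I\subset\nn$.
\end{proposition}

\begin{proof}
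Pass to a subsequence as in Proposition~\ref{functionals} and relabel both sequences. Then choose $M$ by Proposition~\ref{vectors}, and let $Y$ be the closed span of $(e_i)_{i\in M}$ in $X_\varrho$. The two propositions say that
\[
Ue_i=x_i\quad(i\in M),\qquad Vx=\sum_{i\in M}x_i^*(x)e_i\quad(x\in c_{00})
\]
define operators $U:Y\to X_\xi$ and $V:X_\xi\to Y$ with $\|U\|\leqslant3$ and $\|V\|\leqslant4$. The operator $VU$ is diagonal, and its entries $x_i^*(x_i)$ are bounded away from zero. So $VU$ is invertible, and therefore $U$ and $V^*$ are isomorphic embeddings.

This gives $(iv)$ with $J=M$. It also gives $(v)$, because $V^*(f_i|_Y)=x_i^*$ and, by $1$-unconditionality, $(f_i|_Y)_{i\in M}$ is isometrically equivalent to $(f_i^\varrho)_{i\in M}$. Finally, the operators in $(vi)$ are $UP_nV$, where $P_n$ are the basis projections of $Y$, so their norms are at most $12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
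\emph{Vectors.} Let $(y_i)$ be a normalized block sequence in $X_\xi$. Let $\iota\leqslant\xi$ be the least ordinal with $\limsup_i\|y_i\|_\iota>0$, and put $\varrho=\xi-\iota$. Then $(y_i)$ is $\iota$-null. Choose a subsequence $(x_i)$ with $\inf_i\|x_i\|_\iota>0$, starting so far out that every $\cS_\iota$-subset of every $\supp x_i$ is in $\cS_\xi$. Take $E_i\in\cS_\iota$ with $E_i\subset\supp x_i$ and $\|E_ix_i\|_{\ell_1}=\|x_i\|_\iota$, and put
\[
x_i^*=\sum_{j\in E_i}\frac{|f_j(x_i)|}{f_j(x_i)}\,f_j.
\]
The sequences $(x_i)$ and $(x_i^*)$ are matched. Since $|x_i^*(x)|\leqslant\|x\|_\iota$, the second is $\varrho$-tame, and Proposition~\ref{criterion} applies.

\emph{Functionals.} Let $(y_i^*)$ be a normalized block sequence in $X_\xi^*$. Call $\iota\leqslant\xi$ \emph{attained} if some subsequence of $(y_i^*)$ is matched with an $\iota$-null sequence. The ordinal $0$ is attained, since each $y_i^*$ has a norming vector supported in $\supp y_i^*$. Let
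\[
\varrho=\min\{\xi-\iota:\iota\text{ is attained}\}\in R(\xi).
\]
By Proposition~\ref{criterion}, it is enough to show that $(y_i^*)$ is $\varrho$-tame. We may assume that $\varrho\geqslant1$.

Let $\kappa\leqslant\xi$ be the least ordinal with $\xi-\kappa<\varrho$. Then $\kappa$ is not attained, $\kappa\geqslant1$, and $\beta+\varrho\leqslant\xi$ for every $\beta<\kappa$. Suppose that $(y_i^*)$ is not $\varrho$-tame. Then there is $\ee>0$ such that for every $n$ we can find $i_n\geqslant n$ and $x_n\in c_{00}$ with
\[
|y_{i_n}^*(x_n)|>\ee\|x_n\|_\xi+n\|x_n\|_{\kappa[n]}.
\]
This inequality persists if we restrict $x_n$ to $\supp y_{i_n}^*$, multiply its coordinates by unimodular scalars so that $y_{i_n}^*(x_n)=|y_{i_n}^*|(|x_n|)$, and normalize it in $X_\xi$. After doing so we have
\[
y_{i_n}^*(x_n)>\ee\qquad\text{and}\qquad\|x_n\|_{\kappa[n]}<1/n.
\]
Choose an infinite $N\subset\nn$ on which $n\mapsto i_n$ is strictly increasing. Then $(x_n)_{n\in N}$ is matched with $(y_{i_n}^*)_{n\in N}$, and it is $\kappa$-null by Remark~\ref{nulltest}. So $\kappa$ is attained, a contradiction.
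\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Condition $(4)$ clearly implies $(2)$ and $(3)$. Given a sequence as in $(2)$ or $(3)$, Theorem~\ref{main1} provides a subsequence that belongs to a $\gamma$-Schreier pair with $\gamma\in R(\xi)$. By Corollary~\ref{distinct}, $\gamma=\varrho$, so $(1)$ holds.

Assume $(1)$ and write $\xi=\iota+\varrho$. Lemma~\ref{averages} with $j_i=i$ gives an $\iota$-null block sequence $(x_i)$ of convex combinations of the basis with $\supp x_i\in\cS_\iota$. After discarding finitely many terms we also have $\supp x_i\in\cS_\xi$. Put $x_i^*=\sum_{j\in\supp x_i}f_j$. Both sequences are normalized and $x_i^*(x_i)=1$, so they are matched. Since $|x_i^*(x)|\leqslant\|x\|_\iota$, the sequence $(x_i^*)$ is $\varrho$-tame. Proposition~\ref{criterion} now gives $(4)$, with a pair of the stated form.
\end{proof}

\begin{rem}
We have followed \cite[Def.~3.3]{CP} in requiring a Schreier pair to consist of block sequences. The introduction of \cite{CP} allows normalized basic sequences, and the theorems hold under that reading too. Only $(4)\Rightarrow(2)$ needs a further argument. By Lemma~\ref{averages} with $\iota=\varrho+1$, every subsequence of $(e_j^\varrho)$ has convex combinations of arbitrarily small norm, so $(e_j^\varrho)$ is weakly null. The first member of a pair is therefore weakly null, and by the Bessaga--Pe\l czy\'nski selection principle it has a subsequence equivalent to a normalized block sequence.
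\end{rem}

\end{document}
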